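# Precision Counting of Small Black Holes in General $\mathcal N=2$ Heterotic Vacua

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dabholkar, Denef, Moore and Pioline found that the OSV integral reproduces the index of small black holes, to all orders in inverse charges, in some sectors of $\mathcal N=2$ heterotic orbifolds and fails in others. We determine the all-order asymptotics of this index, with its normalization, in every perturbative $\mathcal N=2$ heterotic vacuum. The agreement holds for all charges, with a universal coefficient, unless the vacuum is a cyclic orbifold of an $\mathcal N=4$ vacuum by a twist that gives mass to gravitini. This exception requires $n_V+n_H\le 24$, or $h^{1,1}+h^{2,1}\le 22$ for a Calabi–Yau dual, and the bound is sharp. In the exceptional vacua with a neutral hypermultiplet we find the exact correction factor, and bound the entropy where that factor vanishes.

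## 1. Introduction

The perturbative BPS states of the heterotic string, or Dabholkar–Harvey (DH) states [1], can be counted exactly and have an exponentially growing degeneracy. They carry the charges of "small" black holes, whose horizon area vanishes classically [2]. They are therefore a sharp test of any proposal for higher-derivative corrections to black hole entropy.

With $\mathcal N=2$ supersymmetry the protected quantity is an index, to which vector multiplets and hypermultiplets contribute with opposite signs. The central charge of the string does not fix its growth, since the two contributions may cancel. The aim of this paper is to determine when they do.

### 1.1 Small Black Holes and the OSV Integral

Ooguri, Strominger and Vafa (OSV) proposed that black hole indices are Laplace transforms of the squared topological string amplitude [3]. Following [4], Dabholkar, Denef, Moore and Pioline [5] evaluated this transform for DH charges $Q$, dropping worldsheet instantons. For a vacuum with $n_V$ gauge fields, including the graviphoton, they found

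$$\Omega_{OSV}(Q)\propto \hat I_\nu(4\pi\sqrt n),\qquad n=\tfrac12Q^2,\qquad \nu=\tfrac12(n_V+2). \tag{1.1}$$

The Bessel function $\hat I_\nu$ is defined in Appendix A. They compared (1.1) with exact counts in toroidal orbifolds and some of their Higgs branches. In $\mathcal N=2$ orbifolds they found agreement to all orders in $1/\sqrt n$ for twisted charges, and an exponentially smaller index for untwisted ones.

### 1.2 Later Developments

For $\mathcal N=4$ models the counting was extended in [6,7]. On the macroscopic side, the OSV formula has been refined and derived in various regimes [8,9], and saddle points for the heterotic index were constructed in [10,11]. For general $\mathcal N=2$ compactifications, [10] infers the microscopic growth from the left-moving central charge.

The work closest to ours is that of Enoki and Watari [12]. Building on [13], they organize the index of a general $\mathcal N=2$ heterotic vacuum into a vector-valued modular form. They *assume*, in their equation (14), that only the neutral component has a $q^{-1}$ term. For type IIA on a regular K3 fibration this property follows from Noether–Lefschetz theory [14,15], and whenever it holds the Rademacher formula yields (1.1). We prove it on the heterotic worldsheet for $n_V+n_H>24$, without using duality, and we determine how it can fail.

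Freely acting orbifolds of $\mathcal N=4$ vacua are known to contain massive gravitini [16], and Section 5 establishes a converse. The broader idea that unexpected cancellations signal a relation to higher supersymmetry is due to [17].

### 1.3 Summary of Main Results

Consider a perturbative heterotic vacuum with exactly $\mathcal N=2$ supersymmetry in four dimensions, at a generic point of its Coulomb branch. Our assumptions are listed in Section 4.1. The internal theory need not be an orbifold, a sigma model or a rational CFT.

Let $n_H$ be the number of neutral massless hypermultiplets. The electric charges fill the dual $L^*$ of an even lattice $L$. We set $D=L^*/L$ and $e(x)=e^{2\pi ix}$. The index $\Omega$ counts a half-hypermultiplet as $+1$ and a vector multiplet as $-2$.

1. There is a constant $\kappa<1$ such that, for all $Q\in L^*$ with $n\to\infty$,
$$\Omega(Q)=\frac{A(Q)}{\sqrt{|D|}}\,\hat I_\nu(4\pi\sqrt n)+O\big(e^{4\pi\kappa\sqrt n}\big),\qquad A(Q)=2-\sum_{\mu\in D}N_\mu\, e(\mu\cdot Q). \tag{1.2}$$
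Here $N_\mu\ge0$ is the multiplicity of massive BPS gravitini in the class $\mu$, defined in Section 4.3.

2. Let $N=\sum_\mu N_\mu$. Exactly one of three cases occurs.
   - **Case I:** $N=0$, and $A(Q)=2$ for all $Q$.
   - **Case II:** $N=2$, and $A(Q)=4\sin^2(\pi\,\delta\cdot Q)$ for a class $\delta\in D$ of order $k\ge2$. Moreover
   $$n_V+n_H\le24\quad(k=2),\qquad n_V+2n_H\le24\quad(k\ge3). \tag{1.3}$$
   - **Case III:** $4\le N\le20$ and $n_H=0$. The function $A$ is integer valued and takes both signs.

   In Cases II and III the vacuum is a cyclic orbifold of an $\mathcal N=4$ vacuum. Both bounds in (1.3) are attained, as is $N=20$.

3. In particular, **if $n_V+n_H>24$, then (1.1) holds to all orders for every charge**, with coefficient $2/\sqrt{|D|}$.

4. In Case II with $n_H\ge1$, the charges with $A(Q)=0$ obey
$$\Omega(Q)=O\Big(e^{4\pi\sqrt{n\max(1-h_*,\,1/4)}}\Big),\qquad h_*=\begin{cases}n_H/16,&k=2,\\ n_H(k-1)/2k^2,&k\ge3.\end{cases} \tag{1.4}$$
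If in addition $n_V+n_H=24$, the whole index is given in closed form by (5.4) and (5.5).

### 1.4 Outline of the Paper

Section 2 exhibits the mechanism in an example. Section 3 evaluates the OSV integral with its normalization. Section 4 derives (1.2), and Section 5 derives the three cases and (1.4). Section 6 compares the two sides and gives examples saturating the bounds. Section 7 contains our conclusions. The appendices state the Rademacher expansion (A) and prove $N\le20$ (B).

## 2. A Benchmark Example: The $(20,4)$ Model

Take the heterotic string on $T^4/\mathbb Z_2\times T^2$ with standard embedding, on the Coulomb branch of its full gauge group. It has $(n_V,n_H)=(20,4)$ and

$$L=II^{2,2}\oplus E_8(-1)\oplus E_7(-1)\oplus A_1(-1).$$

The group $D$ has four elements. The untwisted classes are $0$ and the class $\delta$ of the $(\mathbf{56},\mathbf 2)$. The twisted classes, denoted $\pm$, are those of the $(\mathbf{56},\mathbf 1)$ and $(\mathbf 1,\mathbf 2)$. In our normalization, the generating functions in Section 5.1 of [5] are

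$$f_0=-f_\delta=-2\,\frac{\theta_3^2\theta_4^2}{\eta^{24}}=-\frac2q+\dots,\qquad f_\pm=2\,\frac{\theta_2^2(\theta_3^2\pm\theta_4^2)}{\eta^{24}}. \tag{2.1}$$

There are two $q^{-1}$ terms. The one in $f_0$ comes from the vacuum. The one in $f_\delta$ comes from the right-moving fermions of $T^4$, which survive the projection when dressed with a charge in the class $\delta$.

In the Rademacher formula these terms interfere and give a factor $2-2e(\delta\cdot Q)$. It equals $4$ on twisted charges and $0$ on untwisted ones. We shall see that free right-moving fermions are the only possible source of such a cancellation.

## 3. The Macroscopic Prediction

Consider type IIA on a K3-fibered Calabi–Yau threefold, with $p$ D4-branes on the fiber, D0 charge $q_0$ and D2 charges $q_a$ in the fiber. Let $C_{ab}$ be the intersection form on the invariant Picard lattice, of rank $\rho=n_V-2$. In this setting $L$ is the sum of this lattice and $II^{1,1}$, so that

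$$|D|=|\det C|,\qquad n=-pq_0+\tfrac12C^{ab}q_aq_b .$$

With instantons dropped, the OSV integral is [5]

$$\Omega_{OSV}=\int\prod_{I=0}^{n_V-1}\frac{d\phi^I}{2}\;e^{\mathcal F+\pi q_0\phi^0+\pi q_a\phi^a},\qquad \mathcal F=-\frac{4\pi p}{\phi^0}+\frac{\pi p}{2}\frac{C_{ab}\phi^a\phi^b}{\phi^0}. \tag{3.1}$$

The factors $1/2$ reflect the period $2i$ of the potentials. We use the contours of [5] and drop a constant phase.

Set $s=-\phi^0$. The integral of $\phi^1$ over one period gives $s$, and the Gaussian integrals give $(2s/p)^{\rho/2}|\det C|^{-1/2}$. The remaining exponent is $4\pi p/s+\pi ns/p$. In terms of $t=4\pi p/s$,

$$\Omega_{OSV}=\frac{(4\pi p)^2(8\pi)^{\rho/2}}{2^{n_V}\sqrt{|D|}}\int_{\epsilon-i\infty}^{\epsilon+i\infty}\frac{dt}{i}\;t^{-\nu-1}e^{t+4\pi^2n/t}=\frac{p^2}{\sqrt{|D|}}\,\hat I_\nu(4\pi\sqrt n). \tag{3.2}$$

This is (1.1) with its model-dependent constant retained. The microscopic analysis below does not assume that a geometric dual exists.

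## 4. Microscopic Counting in a General $\mathcal N=2$ Vacuum

### 4.1 The Internal Conformal Field Theory

We assume that the internal theory $\mathcal C$, with $(c_L,c_R)=(22,9)$, is unitary and modular invariant, with a discrete spectrum and a unique vacuum. We also assume that the electric charges form a lattice of full rank.

Space-time supersymmetry splits the right-moving algebra into a free $c=3$ system and a $c=6$ algebra with $N=4$ worldsheet supersymmetry [18]. The latter contains $SU(2)$ currents $J^a$ at level one.

The gauge currents consist of two right-moving and $n_V-2$ left-moving bosons, and $Q^2=Q_R^2-Q_L^2$. Omitting the two free fermions, the Neveu–Schwarz Hilbert space has the standard decomposition [12,13]

$$\bigoplus_{Q\in L^*}\mathrm{Fock}_Q\otimes\mathcal H_{[Q]},\qquad [Q]\in D. \tag{4.1}$$

Every $\mathcal H_\mu$ is non-zero. It carries a unitary action of a left-moving Virasoro algebra with $c=24-n_V$, and of the right-moving $c=6$ algebra. Hermitian conjugation maps $\mathcal H_\mu$ to $\mathcal H_{-\mu}$.

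We label states in $\mathcal H_\mu$ by their weights $(h,\bar h)$ and isospin $\ell$. Worldsheet fermion parity is $(-1)^{2\ell}$, so spin and statistics require

$$h-\bar h-\tfrac12\mu^2\equiv\ell\pmod 1. \tag{4.2}$$

Two kinds of states give BPS multiplets [13]. States with $\bar h=0$ give vector multiplets, and doublets with $\bar h=\frac12$ give half-hypermultiplets. Let $V_\mu(h)$ and $U_\mu(h)$ be their respective multiplicities in $\mathcal H_\mu$ at left-moving weight $h$. Then

$$U_0(0)=0,\qquad V_0(1)=0,\qquad U_0(1)=2n_H. \tag{4.3}$$

The first equation excludes extra massless gravitini. The second says that all neutral gauge fields are counted in $n_V$.

### 4.2 The Helicity Supertrace

Level matching equates $n+1$ with the total left-moving level. Thus $\Omega(Q)$ is the coefficient of $q^n$ in $f_{[Q]}$, where $q=e(\tau)$ and

$$f_\mu(\tau)=\eta(\tau)^{-n_V}\sum_h\big(U_\mu(h)-2V_\mu(h)\big)\,q^{h-(24-n_V)/24}. \tag{4.4}$$

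By modular invariance, the $f_\mu$ transform with weight $-n_V/2$ in the Weil representation of $L$ [12]. For signature $(2,n_V-2)$ this gives

$$f_\mu(-1/\tau)=-\frac{(-i\tau)^{-n_V/2}}{\sqrt{|D|}}\sum_{\lambda\in D}e(\mu\cdot\lambda)f_\lambda(\tau). \tag{4.5}$$

Define $B_h(Q)$ by

$$\sum_{\mu\in D}e(\mu\cdot Q)f_\mu=\sum_{h\ge0}B_h(Q)\,q^{h-1}. \tag{4.6}$$

The Rademacher expansion then yields

$$\Omega(Q)=-\frac1{\sqrt{|D|}}\sum_{0\le h<1}(1-h)^\nu B_h(Q)\,\hat I_\nu\big(4\pi\sqrt{(1-h)n}\big)+O\big(e^{2\pi\sqrt n}\big). \tag{4.7}$$

The sum is finite. The term with $h=0$ contains all power corrections to the leading exponential, so we must understand the states with $h=0$.

### 4.3 States of Vanishing Weight

We need two consequences of locality.

**(a)** *If $\mathcal H_\mu$ contains a state with $h=0$, and $\mathcal H_\lambda$ contains a state with $\bar h=0$, then $\mu\cdot\lambda\in\mathbb Z$.*

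**(b)** *The only state with $h=\bar h=0$ is the vacuum in $\mathcal H_0$.*

To prove them, take non-zero states $x\in\mathcal H_\mu$ and $y\in\mathcal H_\lambda$. They become mutually local operators when dressed with exponentials of the gauge bosons. The exponentials acquire a phase $e(-\mu\cdot\lambda)$ when one circles the other. Hence $x(z,\bar z)|y\rangle$ has monodromy $e(\mu\cdot\lambda)$ around $z=0$. This state does not vanish identically, since the product $x^\dagger x$ contains the identity.

By unitarity, a state with $h=0$ is annihilated by $L_{-1}$, and a state with $\bar h=0$ by $\bar L_{-1}$. Under the hypotheses of (a), $x$ is therefore independent of $z$, and

$$\bar\partial\,x(\bar z)|y\rangle=\bar L_{-1}\,x(\bar z)|y\rangle .$$

Let $\bar z^s$ be the lowest power in $x(\bar z)|y\rangle$. The left side contains $s\bar z^{s-1}$, while the right side has no such power. So $s=0$ and the monodromy is trivial, which proves (a).

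If $x$ has $h=\bar h=0$, its field is constant. Then $\mu\cdot\lambda\in\mathbb Z$ for every $\lambda$, so $\mu=0$. Uniqueness of the vacuum now proves (b).

Set $N_\mu=U_\mu(0)$. By (b), $B_0(Q)=-A(Q)$, and (4.7) gives (1.2).

If $N_\mu\ne0$, then $\mu\neq0$ by (4.3), and $\mu^2/2\in\mathbb Z$ by (4.2). For any null charge in such a class, a transverse oscillator acting on the doublet produces a massive BPS multiplet containing helicity $3/2$. We call $\mu$ a *gravitino class*.

## 5. Massive Gravitini and Hidden $\mathcal N=4$ Supersymmetry

Throughout this section we assume $N>0$ and fix a gravitino class $\delta$, of order $k\ge2$. We call a class $\lambda$ *untwisted* if $\delta\cdot\lambda\in\mathbb Z$, and *twisted* otherwise.

### 5.1 The Parent Theory

Let $\hat{\mathcal C}$ be the orbifold of $\mathcal C$ by the $\mathbb Z_k$ symmetry $e(\delta\cdot Q)$. This is an ordinary shift orbifold, and it satisfies level matching because $\delta^2/2\in\mathbb Z$. Its Hilbert space is

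$$\bigoplus_{j=0}^{k-1}\ \bigoplus_{\delta\cdot Q\in\mathbb Z}\mathrm{Fock}_{Q-j\delta}\otimes\mathcal H_{[Q]} .$$

The dual symmetry $g$ acts on the $j$-th summand by $e(j/k)$, and $\mathcal C=\hat{\mathcal C}/\langle g\rangle$.

The states of $\bigoplus_j\mathcal H_{j\delta}$ are neutral local fields of $\hat{\mathcal C}$. They act on each space $\bigoplus_j\mathcal H_{\lambda+j\delta}$, where a field in $\mathcal H_\delta$ has monodromy $e(\delta\cdot\lambda)$.

### 5.2 The Untwisted Sector

Let $\psi\in\mathcal H_\delta$ be a doublet of weight $(0,\frac12)$, and let $\tilde\psi\in\mathcal H_{-\delta}$ be its conjugate. These are orthogonal even when $k=2$, because the doublet is pseudoreal. Together they form four real fields $\chi^A$ of weight $(0,\frac12)$ in $\hat{\mathcal C}$.

In a unitary theory such fields are free fermions, and they factor out of the Hilbert space and the stress tensor [19]. Thus, for untwisted $\lambda$,

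$$\bigoplus_j\mathcal H_{\lambda+j\delta}=\mathrm{Fock}(\chi)\otimes\mathcal K,$$

where the fermions are half-integer moded and $\bar h\ge0$ on $\mathcal K$.

The fermion bilinears contain level-one $SU(2)$ currents $J^a_\chi$, which act on the $\chi^A$ as the $J^a$ do. The differences $J^a-J^a_\chi$ have level zero, so they vanish by unitarity. Hence all isospin is carried by the fermions.

A doublet with $\bar h=\frac12$ must therefore consist of one mode $\psi_{-1/2}$ or $\tilde\psi_{-1/2}$ acting on a state with $\bar h=0$. These modes shift the class by $\pm\delta$. We obtain the basic identity

$$U_\lambda(h)=V_{\lambda-\delta}(h)+V_{\lambda+\delta}(h)\qquad(\lambda\text{ untwisted}). \tag{5.1}$$

At $h=0$, this identity and (b) show that **$\psi$ and $\tilde\psi$ are the only gravitino doublets in untwisted classes.**

The $\chi^A$ and their worldsheet superpartners $j^A$ therefore close into a super current algebra [20]. Its structure constants form a $g$-invariant three-form. The eigenvalues of $g$ on the $\chi^A$ are $e(1/k)$ and $e(-1/k)$, each taken twice. A product of three of them equals $1$ only if $k=3$ and all three are equal. For $k=3$ the eigenspaces are two-dimensional, so the three-form vanishes in every case.

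The $j^A$ are thus four free bosonic currents commuting with the fermions. These free fields have $c=6$, so they account for the whole right-moving stress tensor. We conclude that $\hat{\mathcal C}$ is an $\mathcal N=4$ vacuum.

### 5.3 The Three Cases

Set $\lambda=0$ and $h=1$ in (5.1). Using (4.3) and conjugation, we find

$$V_\delta(1)=n_H. \tag{5.2}$$

Suppose first that every gravitino class is untwisted. Then $\psi$ and $\tilde\psi$ are the only gravitino doublets, so $N=2$ and

$$A(Q)=2-e(\delta\cdot Q)-e(-\delta\cdot Q)=4\sin^2(\pi\,\delta\cdot Q).$$

This is Case II.

Suppose instead that some gravitino class $\mu$ is twisted. By (a), $\mathcal H_\delta$ then has no state with $\bar h=0$, and (5.2) gives $n_H=0$. The doublet in the class $\mu$ and its conjugate raise $N$ to at least $4$, so $A(0)=2-N<0$. The average of $A$ over $D$ is $2-N_0=2$, so $A$ takes both signs.

This is Case III. Its two remaining properties, $N\le20$ and the integrality of $A$, are proved in Appendix B.

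### 5.4 A Bound on the Massless Spectrum

By (5.2), $\mathcal H_\delta$ contains $n_H$ states $O_i$ of weight $(1,0)$. They are left-moving currents of $\hat{\mathcal C}$. The commutator $[O_i,O_j^\dagger]$ is a current in $\mathcal H_0$, so it vanishes by (4.3).

If $k=2$, the $O_i$ can be chosen real. They are then $n_H$ free bosons.

If $k\ge3$, the $O_i^\dagger$ lie in a different class and are independent of the $O_i$. Invariance of the two-point function and the Jacobi identity give

$$\big\|[O_i,O_j]\big\|^2=\big(O_i,\,[O_j,[O_j^\dagger,O_i^\dagger]]\big)=0 .$$

In this case we obtain $2n_H$ real free bosons.

Subtracting their Sugawara tensor from the left-moving stress tensor, which has $c=24-n_V$, must leave a non-negative central charge. This proves (1.3).

In Case III we have $n_H=0$ and $n_V\le24$. Hence $n_V+n_H>24$ forces Case I.

### 5.5 The Entropy of Untwisted Charges

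Assume $n_H\ge1$ and $\delta\cdot Q\in\mathbb Z$. By (5.1), the untwisted classes cancel out of (4.6) at every level:

$$\sum_{\lambda\ \rm untw.}e(\lambda\cdot Q)\,(U_\lambda-2V_\lambda)=\big(e(\delta\cdot Q)+e(-\delta\cdot Q)-2\big)\sum_{\lambda\ \rm untw.}e(\lambda\cdot Q)\,V_\lambda=0. \tag{5.3}$$

Only twisted classes $\mu$ remain. In such a class the bosons $O_i$ are twisted by $\theta\equiv\delta\cdot\mu$, with $\theta\in\{1/k,\dots,(k-1)/k\}$. A twisted real boson has ground state weight $1/16$. A twisted complex boson has weight $\theta(1-\theta)/2\ge(k-1)/2k^2$. The rest of the stress tensor contributes non-negatively.

Every twisted state therefore has $h\ge h_*$, so $B_h(Q)=0$ for $h<h_*$. Substituting in (4.7) proves (1.4).

### 5.6 Exact Index for $n_V+n_H=24$

Consider Case II with $n_V+n_H=24$ and $n_H\ge1$. By (1.3) we have $k=2$, and the $O_i$ account for the whole left-moving stress tensor.

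For untwisted $\lambda$, (5.1) gives $U_\lambda-2V_\lambda=-2(V_\lambda-V_{\lambda+\delta})$. The difference $V_\lambda-V_{\lambda+\delta}$ is the trace, over states with $\bar h=0$, of the operator equal to $+1$ on $\mathcal H_\lambda$ and $-1$ on $\mathcal H_{\lambda+\delta}$.

This operator anticommutes with all modes of the $O_i$, including their zero modes. Only Fock spaces of zero momentum contribute to its trace. Their ground states have $h=\bar h=0$, so by (b) only the Fock space of the vacuum contributes. Therefore

$$f_0=-f_\delta=-2\,\frac{\eta(\tau)^{n_H-n_V}}{\eta(2\tau)^{n_H}},\qquad f_\lambda=0\ \text{ for all other untwisted }\lambda. \tag{5.4}$$

For twisted $\mu$, (4.5) gives

$$(f_\mu+f_{\mu+\delta})(-1/\tau)=-2(-i\tau)^{-n_V/2}|D|^{-1/2}(f_0-f_\delta)(\tau),$$

and hence

$$f_\mu+f_{\mu+\delta}=\frac{2^{3+n_H/2}}{\sqrt{|D|}}\,\frac{\eta(\tau)^{n_H-n_V}}{\eta(\tau/2)^{n_H}}. \tag{5.5}$$

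The exponents of $q$ in $f_\mu$ and $f_{\mu+\delta}$ differ by $\frac12$ modulo $1$, so (5.5) determines each function separately.

## 6. Comparison with the Macroscopic Prediction

### 6.1 Vacua with a Calabi–Yau Dual

A vacuum dual to type IIA on a Calabi–Yau threefold has $n_V=h^{1,1}+1$ and $n_H=h^{2,1}+1\ge1$. Case III is therefore excluded. If $h^{1,1}+h^{2,1}>22$, so is Case II.

In Case I, and in the setting of Section 3, equations (1.2) and (3.2) give

$$\Omega(Q)=\frac2{p^2}\,\Omega_{OSV}(Q)\,\Big[1+O\big(e^{-\epsilon\sqrt n}\big)\Big] \tag{6.1}$$

for some $\epsilon>0$. The Gaussian determinant reproduces the microscopic factor $|D|^{-1/2}$. The remaining factor $2/p^2$, whose dependence on $p$ was noticed in [5], is the same in every model.

This covers the $(4,244)$, $(12,492)$ and $(19,65)$ models of [5]. For the last of these, [5] reports a mismatch in the untwisted orbifold sector. The charges of that model do not distinguish the orbifold sectors, and the total index at each charge obeys (6.1).

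In Case II, the leading Bessel coefficient is reproduced for all charges by the following replacement in (3.1):

$$e^{\mathcal F(\phi^a)}\ \longrightarrow\ e^{\mathcal F(\phi^a)}-\tfrac12e^{\mathcal F(\phi^a+2i\delta^a)}-\tfrac12e^{\mathcal F(\phi^a-2i\delta^a)} .$$

Shifting the integration variables multiplies the integral by $A(Q)/2$. We infer this prescription from the microscopic result and have not derived it from supergravity.

### 6.2 Examples of Case II

For $(n_V,n_H)=(20,4)$ and $|D|=4$, equations (5.4) and (5.5) reproduce (2.1). The bound (1.4) gives the exponent $4\pi\sqrt{3Q^2/8}$, which is the untwisted growth found in [5].

The FHSV model [21] has $(n_V,n_H)=(12,12)$. Here (5.4) gives $f_0=-2/\eta(2\tau)^{12}$, and (1.4) gives $2\pi\sqrt{Q^2/2}$. Both agree with Section 5.3 of [5]. In these two models the reduced entropy thus follows from the massless spectrum, and the first bound in (1.3) is saturated.

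Next take $T^4/\mathbb Z_k\times T^2$, for $k=3,4,6$, with the standard shift $v=(1,-1,0^6)/k$. On the full Coulomb branch, $(n_V,n_H)=(20,2)$. The fermions of $T^4$ survive the projection when dressed with an $E_8$ momentum $P$ obeying $P\cdot v\equiv\pm1/k$. They define a gravitino class of order $k$, and the second bound in (1.3) is saturated.

The $j$-th twisted sector has $A=4\sin^2(\pi j/k)$. For $k=4$ the values are $2,4,2$ for $j=1,2,3$. Even among twisted charges, ratios of indices at fixed $p$ can therefore differ from the prediction (1.1) by a factor of two.

### 6.3 An Example of Case III

We use a freely acting version of Model 3 of [22]. Start from the Narain lattice $\Gamma^{4,4}(A_2\oplus A_2)\oplus II^{2,18}$. Divide by the $\mathbb Z_3$ that rotates the two right-moving $A_2$ planes by $\pm2\pi/3$ and shifts by $v=u/3$, with $u$ a primitive null vector of $II^{2,18}$. Level matching holds because $v^2=0$ and no left-mover is rotated.

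The invariant lattice is $I=A_2(-1)^2\oplus II^{2,18}$, and $L^*=I^*+\mathbb Zv$. Hence $|D|=81$ and $n_V=24$. The spaces $\mathcal H_\mu$ have zero left-moving central charge, so every state in them has $h=0$.

The untwisted sector contains two gravitino doublets. Each of the two twisted sectors has ground state degeneracy $\sqrt{9/|I^*/I|}=1$ [23] and contains $27$ classes. For each of the nine classes in $I^*/I$, exactly one of the three values of $Q\cdot v$ modulo $1$ makes $Q^2/2$ an integer, as (4.2) requires. Thus $N=2+9+9=20$, and

$$f_0=-\frac2{\eta^{24}},\qquad f_\mu=\frac1{\eta^{24}}\ \text{ in 20 classes},\qquad f_\mu=0\ \text{ in the other 60}.$$

As a check, (4.5) at $\mu=0$ reads $-2=-\frac19(-2+20)$.

Here the untwisted index has the full entropy $4\pi\sqrt n$, and it is negative for $Q\in L$. The general suppression of untwisted states argued for in [5] thus requires the twist to rotate some left-movers.

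## 7. Conclusion

We have determined the all-order asymptotics of the DH index in every heterotic vacuum satisfying the assumptions of Section 4.1. The Bessel function predicted by the OSV integral appears with a universal coefficient unless there are gravitino classes. These force the vacuum to be an orbifold of an $\mathcal N=4$ vacuum, with $n_V+n_H\le24$.

Our results concern the microscopic side. We have not justified the neglect of worldsheet instantons in (3.1), nor obtained the subleading Bessel functions from the topological string. Vacua with heterotic five-branes lie outside our assumptions. It would be interesting to derive the factor $4\sin^2(\pi\,\delta\cdot Q)$ from the index saddles of [9,10,11], where it suggests additional saddles with fractionally shifted potentials.

## Appendix A. The Rademacher Expansion

Define

$$\hat I_\nu(z)=-i(2\pi)^\nu\int_{\epsilon-i\infty}^{\epsilon+i\infty}dt\;t^{-\nu-1}e^{t+z^2/4t}=2\pi\Big(\frac z{4\pi}\Big)^{-\nu}I_\nu(z).$$

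This function increases for $z>0$, and behaves as $2^{-1/2}(z/4\pi)^{-\nu-1/2}e^z$ at large $z$.

Let $f_\mu=\sum_ma_\mu(m)q^m$ be a weakly holomorphic modular form of weight $w<0$ in a finite-dimensional unitary representation, with $f_\mu(-1/\tau)=(-i\tau)^w\sum_\lambda S_{\mu\lambda}f_\lambda(\tau)$. Then, for $n>0$ [24],

$$a_\mu(n)=\sum_{c\ge1}c^{w-2}\sum_\lambda\sum_{m<0}\mathrm{Kl}_c(n,\mu;m,\lambda)\,a_\lambda(m)\,|m|^{1-w}\,\hat I_{1-w}\Big(\frac{4\pi}c\sqrt{|m|n}\Big).$$

The Kloosterman sums obey $\mathrm{Kl}_1=(S^{-1})_{\mu\lambda}$ and $|\mathrm{Kl}_c|\le c$.

In our case $|m|\le1$. The terms with $c\ge2$ are then bounded by a constant times $\hat I_{1-w}(2\pi\sqrt n)\sum_cc^{w-1}$, which is $O(e^{2\pi\sqrt n})$. Together with (4.5) and $f_\lambda=f_{-\lambda}$, this gives (4.7).

## Appendix B. The Bound $N\le20$

Assume Case III, with $\delta$ any gravitino class. Some gravitino class is twisted with respect to $\delta$, since otherwise $N=2$.

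Let $W_\lambda\subset\mathcal H_\lambda$ be the subspace with $h=0$. Products of such states are non-zero and have $h=0$, so the classes with $W_\lambda\neq0$ form a group. For a coset $[\lambda]=\lambda+\langle\delta\rangle$, set

$$W_{[\lambda]}=\bigoplus_jW_{\lambda+j\delta},\qquad Z_{[\lambda]}(t)=\mathrm{Tr}_{W_{[\lambda]}}\,e^{-2\pi t(\bar h-1/4)} .$$

By Section 5.2, each $W_{[\lambda]}$ is a sum of Fock spaces of the free fields $\chi^A$ and $j^A$.

**Untwisted cosets.** A Fock ground state with $j^A$-momentum $P$ has $\bar h=P^2/2$. By (b), only the vacuum has $P=0$. If $x$ and $y$ are ground states of equal momentum, the leading term of $x^\dagger y$ is a non-zero ground state of zero momentum. Hence $\langle x|y\rangle\ne0$, and each momentum occurs at most once among all untwisted cosets.

The momenta in $W_{[0]}$ form a lattice $\Lambda$ of rank $r\le4$, which is even by (4.2). As $t\to0$,

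$$Z_{[0]}(t)\sim\frac{t^{2-r/2}}{\sqrt{\det\Lambda}}\;e^{\pi/2t}. \tag{B.1}$$

If $r=4$, locality places the momenta of every untwisted coset in $\Lambda^*$, where they fill whole classes modulo $\Lambda$. There are then at most $\det\Lambda$ untwisted cosets with $W_{[\lambda]}\ne0$. By the group property, the same bound holds for each fixed value of $\delta\cdot\lambda$ modulo $1$.

**Twisted cosets.** Let $\delta\cdot\mu\equiv\theta\in(0,1)$. The bosons have no zero modes, so $W_{[\mu]}$ consists of $d$ copies of a single twisted Fock space. The bosonic ground state has weight $\theta(1-\theta)$.

The two complex fermions have charges $(m_1+\theta,m_2+\theta)$ with $m_i\in\mathbb Z$, and $J^3=(m_1-m_2)/2$. For half-integer $J^3$ the smallest total weight is

$$\theta(1-\theta)+\tfrac12\theta^2+\tfrac12(1-\theta)^2=\tfrac12 .$$

It is attained only at $(m_1,m_2)=(0,-1)$ and $(-1,0)$. The coset therefore contains exactly $d$ gravitino doublets.

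Each twisted complex boson contributes a prefactor $1/(2\sin\pi\theta)$ at high temperature, so

$$Z_{[\mu]}(t)\sim\frac d{4\sin^2\pi\theta}\;e^{\pi/2t}. \tag{B.2}$$

**Equal growth.** We claim that $Z_{[\mu]}/Z_{[0]}\to1$ when $\mu$ is a gravitino class. This is an instance of the familiar equidistribution of discrete charges at high temperature [25], and here it has a direct proof.

The four free fermions associated with $\mu$ act on $\bigoplus_jW_{\lambda+j\mu}$ and change $j$ by $\pm1$. The trace over this space factorizes into their trace and a remainder. Insert $\omega^j$, where $\omega\ne1$ is a root of unity whose order divides that of $\mu$. This cannot increase the modulus of the remainder. It multiplies the modulus of the fermionic trace by

$$\prod_{\rm modes}\frac{|1+\omega^{\pm1}e^{-2\pi tE}|}{1+e^{-2\pi tE}},$$

where $E$ is the energy of the mode. The product tends to zero as $t\to0$.

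By Fourier inversion in $j$, the traces over $W_\lambda$ and $W_{\lambda+\mu}$ are asymptotically equal. Summing over $\lambda\in\langle\delta\rangle$ proves the claim.

Comparing (B.1) and (B.2), we find for every twisted coset containing a gravitino class

$$r=4,\qquad d\,\sqrt{\det\Lambda}=4\sin^2\pi\theta. \tag{B.3}$$

**Counting.** The symmetry $g$ preserves the rank-four lattice $\Lambda$, and its only eigenvalues are $e(\pm1/k)$. Hence $k\in\{2,3,4,6\}$. Since $\delta$ was an arbitrary gravitino class and $N_\mu=N_{-\mu}$, the function $A$ is integer valued.

It also follows that $4\sin^2\pi\theta\in\{1,2,3,4\}$. By (B.3), $\sqrt{\det\Lambda}$ is rational, so it is an integer, and it is at most $4$. Hermite's constant $\gamma_4=\sqrt2$ [26] gives $\det\Lambda\ge4$ for a positive even lattice of rank four. The solutions of (B.3) are therefore:

| $\det\Lambda$ | allowed $(\theta;d)$ | bound on $N$ |
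|---|---|---|
| $4$ | $(\frac14;1),\ (\frac12;2),\ (\frac34;1)$ | $2+4\cdot4=18$ |
| $9$ | $(\frac13;1),\ (\frac23;1)$ | $2+9\cdot2=20$ |
| $16$ | $(\frac12;1)$ | $2+16=18$ |

The last column counts the two untwisted doublets and at most $d\det\Lambda$ doublets for each $\theta$. In all cases $N\le20$.
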